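\documentclass[12pt]{article}

\usepackage[width=16cm, height=22cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\ran}{ran}

\title{An elementary proof of the quantization of conductance on metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ludewig and Thiang that rapid decrease idempotents on spaces of polynomial growth have integer Hall conductance. It uses no Fredholm determinants, localization ideals, cobordisms or $K$-theory, and the geometry enters through a single convergent sum. It also gives integrality for all polynomial 2-partitions, a case which they left open.
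\end{abstract}

\tableofcontents

\section{Introduction}

We give a short, self-contained proof of the main theorem of Ludewig and Thiang \cite[Theorem 3.24]{LT}. Let $M$ be a metric measure space, and identify each Borel subset with the operator of multiplication by its characteristic function on $L^2(M)$. For a bounded idempotent $P$, not necessarily self-adjoint, write $P_X=PXP$. There are two position-space formulas for the Hall conductance of $P$. The Kubo formula is a multiple of $\Tr[P_X,P_Y]$, where $X,Y\subseteq M$ are half-spaces. Kitaev's formula uses a partition $M=A\sqcup B\sqcup C$, and is a multiple of the pairing
\[
\langle A,B,C;P\rangle=\Tr[A,B,C]_P,
\]
where $[A,B,C]_P$ is the signed sum of $APBPCP$ over the six orderings of $A,B,C$.

The theorem applies when $M$ has polynomial growth, $P$ decreases rapidly off the diagonal, and $X,Y$ are polynomially transverse. It says that both traces exist, that
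\begin{equation}\label{eqn:main}
2\pi i\cdot\Tr[P_X,P_Y]=4\pi i\cdot\langle X,X^c\cap Y,X^c\cap Y^c;P\rangle\;\in\;\ZZ,
\end{equation}
and that this integer is locally constant in $P$. We prove it as Theorem \ref{thm:main}, in three steps.
\begin{itemize}
\item \emph{Integrality.} If $[P,X][P,Y]$ and $[P,Y][P,X]$ are trace class, then the left side of \eqref{eqn:main} is the trace of a difference of two idempotents (Prop.\ \ref{prop:integrality}). This replaces the two determinant theorems quoted in \cite{LT}.
\item \emph{The factor of two.} The two formulas are related by one commutator identity, Eq.\ \eqref{eqn:factor.two}. This replaces cobordism invariance and Lidskii's theorem.
\item \emph{Finiteness and continuity.} Both come from one sum over triples of tiles (Lemma \ref{lem:estimate}). This replaces the Fr\'echet algebras and localized ideals of \cite[\S3.1--3.2]{LT}. We do not even need the rapid decrease operators to form an algebra.
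\end{itemize}
The only results we quote are the basic properties of the trace class and the Riesz decomposition for compact operators. As a by-product, we obtain integrality for every polynomial 2-partition (Corollary \ref{cor:partitions}), which \cite[Remark 3.25]{LT} leaves open. Our hypotheses make explicit two conventions which are used tacitly in \cite{LT}, and without which the statement is false; see Remark \ref{rem:conventions}.

\paragraph{Historical remarks.}
Kitaev \cite[App.\ C.3]{Kitaev} introduced the pairing on $\ZZ^2$, related it to the Kubo formula, and outlined two arguments for integrality. The proof in \cite{LT} follows the second one. There, the determinant of the multiplicative commutator of $e^{2\pi iP_X}$ and $e^{2\pi iP_Y}$ is computed by the Pincus--Helton--Howe formula, and equals $1$ by a theorem of Elgart and Fraas \cite{EF}. Thiang \cite{Thiang} has since removed a hypothesis from the latter theorem by a calculation with Steinberg relations, referring to \cite{LT} for the trace class conditions in the application.

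We follow Kitaev's first argument. The use of $U=e^{2\pi iP_X}$ and of the integral \eqref{eqn:Duhamel} is his idea \cite[Eq.\ (131)]{Kitaev}. The closest earlier work is the rigorous version by Fonseca, Shapiro, Sheta, Wang and Yamakawa \cite[Theorem 3.1, Prop.\ 4.4]{FSSWY}, for gapped Hamiltonians on $\ZZ^2$ and coordinate half-planes. They show that $[U,Y]$ is trace class by confining the matrix elements of $U-1$ near the boundary of $X$. That takes an algebra of local operators, ideals of confined operators, and control of the functional calculus within them. Our observation is that no information on the kernel of $U$ is required: the block decomposition \eqref{eqn:blocks} gives the trace class property and the value of the trace at once, on any Hilbert space. The factorization of $e^{2\pi iz}-1$ used in that step is borrowed from \cite[Prop.\ 2.1]{LT}.

Other methods reach higher-dimensional formulas, which we do not treat. Finite propagation idempotents are handled by coarse cohomology in \cite{LT2}, and curved half-spaces in Euclidean space are compared with the standard ones in \cite{DZ,Drouot,MS}.

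\section{Commutator-traces of idempotents}

In this section, all operators are bounded operators on a complex Hilbert space $\sH$. None is assumed to be self-adjoint.

\subsection{Abstract integrality}

The following fact is well known; see \cite{Effros,ASS} for orthogonal projections and \cite{Kalton} for idempotents. We include a proof, based on the anticommuting pair used in \cite{ASS}.

\begin{lem}\label{lem:difference}
If $E,F$ are idempotents and $S=E-F$ is trace class, then $\Tr\, S\in\ZZ$.
\end{lem}

\begin{proof}
The operator $R=1-E-F$ satisfies $RS=-SR$ and $R^2=1-S^2$. As $S^2$ is compact, the Riesz decomposition gives $\sH=\ker R^{2n}\oplus\ran R^{2n}$ for large $n$, where the first summand is finite-dimensional, the second is closed, and $R^2$ is invertible on the second. Both summands are invariant under $R$ and $S$. On the second, $S$ is similar to $-S$, so it is traceless. On the first, $(1-S^2)^n=0$, so all eigenvalues of $S$ are $\pm1$.
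\end{proof}

\begin{prop}\label{prop:integrality}
Let $P,X,Y$ be idempotents with $XY=YX$, such that
\begin{equation}\label{eqn:hypothesis}
[P,X][P,Y]\quad\text{and}\quad[P,Y][P,X]\quad\text{are trace class.}
\end{equation}
Put $U=e^{2\pi iP_X}$. Then $[P_X,P_Y]$ and $UYU^{-1}-Y$ are trace class, and
\[
2\pi i\cdot\Tr[P_X,P_Y]=\Tr(UYU^{-1}-Y)\;\in\;\ZZ.
\]
\end{prop}

\begin{proof}
Multiplying out gives
\begin{equation}\label{eqn:defect}
P_XP_Y-P_{XY}=P[P,X][P,Y]=[P,X][P,Y]P.
\end{equation}
Antisymmetrizing in $X,Y$, we see that $[P_X,P_Y]$ is trace class. With $X$ in place of $Y$, Eq.\ \eqref{eqn:defect} reads $P_X^2-P_X=P[P,X]^2=[P,X]^2P$. The functions $\psi_\pm(z)=(e^{\pm2\pi iz}-1)/(z^2-z)$ are entire, so
\begin{equation}\label{eqn:factorization}
U-1=\psi_+(P_X)P[P,X]^2,\qquad U^{-1}-1=[P,X]^2P\,\psi_-(P_X).
\end{equation}

Let $P^\perp=1-P$, and split $Y$ into its four blocks,
\[
Y=P_Y+[P,Y]P^\perp-P^\perp[P,Y]+P^\perp YP^\perp.
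\]
Since $U$ commutes with $P$ and $UP^\perp=P^\perp$, we get
\begin{equation}\label{eqn:blocks}
UYU^{-1}-Y=\bigl(UP_YU^{-1}-P_Y\bigr)+(U-1)[P,Y]P^\perp-P^\perp[P,Y](U^{-1}-1).
\end{equation}
The last two terms are trace class by \eqref{eqn:factorization} and \eqref{eqn:hypothesis}. They are off-diagonal with respect to $P$, hence traceless. By the fundamental theorem of calculus, the first term is
\begin{equation}\label{eqn:Duhamel}
UP_YU^{-1}-P_Y=2\pi i\int_0^1e^{2\pi itP_X}\,[P_X,P_Y]\,e^{-2\pi itP_X}\,dt.
\end{equation}
The integrand is continuous in trace norm and has constant trace $\Tr[P_X,P_Y]$. So $UYU^{-1}-Y$ is trace class, with trace $2\pi i\cdot\Tr[P_X,P_Y]$. This is an integer by Lemma \ref{lem:difference}.
\end{proof}

\subsection{Quadrants and the partition pairing}

Commuting idempotents $X,Y$ determine four \emph{quadrants}, which sum to $1$:
\[
Q_1=XY,\qquad Q_2=(1-X)Y,\qquad Q_3=(1-X)(1-Y),\qquad Q_4=X(1-Y).
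\]
The pairs $Q_1,Q_3$ and $Q_2,Q_4$ are \emph{opposite}. We call a triple of indices $(i,j,k)$ \emph{crossing} if there is an opposite pair among $Q_i,Q_j,Q_k$. Three distinct indices always form a crossing triple.

\begin{prop}\label{prop:quadrants}
Let $P$ be an idempotent such that $Q_iPQ_jPQ_k$ is trace class for every crossing triple. Then $[P_X,P_Y]$ and $[X,Q_2,Q_3]_P$ are trace class, and
\[
2\pi i\cdot\Tr[P_X,P_Y]=4\pi i\cdot\Tr[X,Q_2,Q_3]_P\;\in\;\ZZ.
\]
\end{prop}

\begin{proof}
Let $x_i,y_i\in\{0,1\}$ be the values of $X,Y$ on the range of $Q_i$. Then
\[
[P,X][P,Y]=\sum_{i,j,k}(x_j-x_i)(y_k-y_j)\,Q_iPQ_jPQ_k.
\]
A non-crossing triple involves one quadrant or two adjacent ones. So $x$ or $y$ is constant on it, and its coefficient vanishes. Thus $[P,X][P,Y]$ is trace class, as is $[P,Y][P,X]$ by symmetry, and Prop.\ \ref{prop:integrality} applies.

It remains to compare the two traces. The bracket $[\,\cdot,\cdot,\cdot\,]_P$ is trilinear and alternating, and $X+Q_2+Q_3=1$. Writing $p_i=PQ_iP$, we therefore have
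\[
[X,Q_2,Q_3]_P=[X,Q_2,1]_P=[P_X,p_2].
\]
Now $P_X=p_1+p_4$ and $P_Y=p_1+p_2$, while $p_1+p_2+p_3+p_4=P$ commutes with $p_1$. Hence
\begin{equation}\label{eqn:factor.two}
\begin{aligned}
{[P_X,P_Y]}-2\,[X,Q_2,Q_3]_P&=[p_1+p_4,\,p_1-p_2]\\
&=[p_2+p_4,\,p_1]+[p_2,p_4]=[p_1,p_3]+[p_2,p_4].
\end{aligned}
\end{equation}
If $Q_i,Q_k$ are opposite, then $Q_iPQ_k=\sum_jQ_iPQ_jPQ_k$ is trace class. So is $p_ip_k=P(Q_iPQ_k)P$, and by cyclicity,
\begin{equation}\label{eqn:opposite}
\Tr(p_ip_k)=\Tr(Q_iPQ_k\cdot Q_kPQ_i)=\Tr(p_kp_i).
\end{equation}
Thus the right side of \eqref{eqn:factor.two} is trace class and traceless.
\end{proof}

\section{Rapid decrease idempotents}

We now state the geometric hypotheses and verify the assumption of Prop.\ \ref{prop:quadrants}.

\subsection{Tilings and seminorms}

Let $(M,d)$ be a metric space with a Borel measure and a base point $o$. For $Z\subseteq M$, put $Z_s=\{x\in M: d(x,Z)\leq s\}$. Fix a \emph{tiling} $\cV$, that is, a countable partition of $M$ into non-empty Borel sets of diameter at most some $\delta<\infty$. We assume that $M$ has \emph{polynomial growth}, in the sense that for some $D>0$,
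\begin{equation}\label{eqn:growth}
\sum_{V\in\cV}\langle V\rangle^{-D}<\infty,\qquad\text{where }\langle V\rangle=1+d(o,V).
\end{equation}

\begin{dfn}
A bounded operator $L$ on $L^2(M)$ has \emph{rapid decrease} if
\[
\|L\|_\nu:=\sup_{V,W\in\cV}\|VLW\|_{\Tr}\,\bigl(1+d(V,W)\bigr)^\nu<\infty\qquad\text{for all }\nu\geq0.
\]
We write $\sB(M)$ for the space of such operators, topologized by these seminorms.
\end{dfn}

\begin{rem}\label{rem:conventions}
This covers the setting of \cite{LT}. There, $M$ has polynomial volume growth and bounded geometry, meaning that it contains a countable, coarsely dense, uniformly locally finite set $\Gamma$. Assigning each point of $M$ to the first point of $\Gamma$ within a fixed large distance gives a tiling. Balls of any fixed radius centred on $\Gamma$ have bounded overlap. So if their volumes are bounded below for some radius, the number of tiles with $\langle V\rangle\leq s$ is polynomially bounded in $s$, and \eqref{eqn:growth} holds.

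We share two conventions which are implicit in \cite[\S3.2]{LT}. The first is that volume growth does control the number of tiles. The second is that the seminorms may be computed on tiles, in place of arbitrary sets of diameter at most one. (For $\delta\leq1$, the tile seminorms are trivially the smaller ones, which is the only direction relevant here.) Example \ref{ex:conventions} shows that the theorem fails if either convention is dropped.
\end{rem}

\subsection{Polynomially transverse half-spaces}

For Borel sets $X,Y\subseteq M$, the quadrants are the sets $Q_1=X\cap Y$, $Q_2=X^c\cap Y$, $Q_3=X^c\cap Y^c$ and $Q_4=X\cap Y^c$. We recall the terminology of \cite{LT}.

\begin{dfn}
A finite collection $\mathcal{Z}$ of subsets of $M$ is
\begin{enumerate}[(i)]
\item \emph{coarsely transverse} if $\bigcap_{Z\in\mathcal{Z}}Z_s$ is bounded for all $s>0$;
\item \emph{polynomially excisive} if there is $\mu\geq1$ with $\bigcap_{Z\in\mathcal{Z}}Z_s\subseteq\bigl(\bigcap_{Z\in\mathcal{Z}}Z\bigr)_{s^\mu}$ for all $s\geq0$.
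\end{enumerate}
Borel sets $X,Y$ are \emph{polynomially transverse half-spaces} if $X,X^c,Y,Y^c$ are coarsely transverse and, for some $r>0$, every subcollection of $(Q_1)_r,\ldots,(Q_4)_r$ is polynomially excisive.
\end{dfn}

We will only use the following consequence. It is a condition of the same kind as the transversality conditions of \cite{DZ,MS}.

\begin{dfn}
A finite collection $\mathcal{Z}$ of subsets of $M$ \emph{diverges polynomially} if there are $c,m>0$ such that
\begin{equation}\label{eqn:diverge}
d(o,x)\leq c\,(1+s)^m\qquad\text{for all }s\geq0\text{ and all }x\in\textstyle\bigcap_{Z\in\mathcal{Z}}Z_s.
\end{equation}
\end{dfn}

This property persists when further sets are added to the collection.

\begin{lem}\label{lem:opposite}
If $X,Y$ are polynomially transverse half-spaces, then each pair of opposite quadrants diverges polynomially.
\end{lem}

\begin{proof}
For opposite $Q_i,Q_k$, the set $K=(Q_i)_r\cap(Q_k)_r$ lies in $X_r\cap(X^c)_r\cap Y_r\cap(Y^c)_r$, so it is bounded. By polynomial excisiveness, $(Q_i)_s\cap(Q_k)_s\subseteq K_{s^\mu}$.
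\end{proof}

\subsection{A trace class estimate}

If three sets diverge polynomially, then a triangle with a vertex in each of them can reach far from $o$ only by having a long edge. Rapid decrease suppresses such triangles enough to sum over all of them.

\begin{lem}\label{lem:estimate}
Let $A_0,A_1,A_2\subseteq M$ be Borel sets, not necessarily disjoint, which diverge polynomially. There are constants $\nu,\kappa$ such that for all $L,L',L''\in\sB(M)$, the operator $A_0LA_1L'A_2$ is trace class, and
\begin{equation}\label{eqn:trilinear}
\bigl|\Tr(A_0LA_1L'A_2L'')\bigr|\leq\kappa\,\|L\|_\nu\|L'\|_\nu\|L''\|_\nu.
\end{equation}
\end{lem}

\begin{proof}
Take $\nu=3mD$, with $m$ from \eqref{eqn:diverge} and $D$ from \eqref{eqn:growth}. Since $\sum_{V\in\cV}V=1$ strongly, $A_0LA_1L'A_2$ is the strong limit of partial sums of the operators
\[
T=A_0(V_0LV_1)A_1(V_1L'V_2)A_2,
\]
where each $V_n$ runs over the tiles meeting $A_n$. For such a triple of tiles, put
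\[
\ell=\bigl(1+d(V_0,V_1)\bigr)\bigl(1+d(V_1,V_2)\bigr).
\]
The set $V_0\cup V_1\cup V_2$ meets each of $A_0,A_1,A_2$ and has diameter at most $3\delta+\ell$. By \eqref{eqn:diverge} with $s=3\delta+\ell$, we get $\langle V_n\rangle\leq c_1\ell^m$ for $n=0,1,2$, where $c_1$ does not depend on the tiles. Therefore
\[
\|T\|_{\Tr}\leq\|L\|_\nu\|L'\|_\nu\,\ell^{-3mD}\leq c_1^{3D}\,\|L\|_\nu\|L'\|_\nu\,\langle V_0\rangle^{-D}\langle V_1\rangle^{-D}\langle V_2\rangle^{-D}.
\]
By \eqref{eqn:growth}, the sum converges absolutely in trace norm. Finally, $T=V_0TV_2$, so
\[
|\Tr(TL'')|=|\Tr(T\cdot V_2L''V_0)|\leq\|T\|_{\Tr}\|L''\|_\nu,
\]
and summing over the tiles gives \eqref{eqn:trilinear}.
\end{proof}

\subsection{Quantization of the pairing}

\begin{thm}\label{thm:main}
Let $X,Y\subseteq M$ be polynomially transverse half-spaces or, more generally, Borel sets for which each pair of opposite quadrants diverges polynomially. For every idempotent $P\in\sB(M)$, the operators $[P_X,P_Y]$ and $[X,X^c\cap Y,X^c\cap Y^c]_P$ are trace class, and
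\[
2\pi i\cdot\Tr[P_X,P_Y]=4\pi i\cdot\langle X,X^c\cap Y,X^c\cap Y^c;P\rangle\;\in\;\ZZ.
\]
This integer is locally constant in $P$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:opposite}, it suffices to treat the more general case. For each crossing triple, the sets $Q_i,Q_j,Q_k$ diverge polynomially, so $Q_iPQ_jPQ_k$ is trace class by Lemma \ref{lem:estimate}. Prop.\ \ref{prop:quadrants} now gives everything except the last sentence. The pairing is a signed sum of terms $\Tr(Q_iPQ_jPQ_kP)$ with $i,j,k$ distinct. By the trilinear bound \eqref{eqn:trilinear}, each term is continuous in $P$. A continuous integer-valued function is locally constant.
\end{proof}

\begin{rem}
Only one seminorm of $P$ was used, so decay of a fixed polynomial order suffices. That seminorm may also be formed with Hilbert--Schmidt norms, since $\|ST\|_{\Tr}\leq\|S\|_{\rm HS}\|T\|_{\rm HS}$.
\end{rem}

\section{Complements}

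Nothing in this section is needed for the proof of Theorem \ref{thm:main}.

\subsection{Arbitrary polynomial partitions}

A \emph{polynomial 2-partition} \cite{LT} is a coarsely transverse Borel partition $(A,B,C)$ of $M$ such that $A_r,B_r,C_r$ are polynomially excisive for some $r>0$. It diverges polynomially, because $A_s\cap B_s\cap C_s\subseteq K_{s^\mu}$ for the bounded set $K=A_r\cap B_r\cap C_r$.

\begin{cor}\label{cor:partitions}
Let $(A,B,C)$ be a Borel partition of $M$ which diverges polynomially. Then $4\pi i\cdot\langle A,B,C;P\rangle$ is an integer for every idempotent $P\in\sB(M)$, and it is locally constant in $P$.
\end{cor}

\begin{proof}
We may assume that all three sets are non-empty, as otherwise the pairing vanishes. We bisect $A$ in the manner of \cite[Lemma 2.12]{LT}. With $f(x)=d(x,B)-d(x,C)$, put
\[
Q_1=A\cap\{f\leq0\},\qquad Q_2=B,\qquad Q_3=C,\qquad Q_4=A\cap\{f>0\}.
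\]
These are the quadrants of $X=A$ and $Y=Q_1\cup B$. Let $x\in(Q_1)_s\cap C_s$. As $f$ is 2-Lipschitz, we have $f(x)\leq2s$, so $d(x,B)\leq3s$. Hence $(Q_1)_s\cap(Q_3)_s\subseteq A_{3s}\cap B_{3s}\cap C_{3s}$. The same holds for $(Q_2)_s\cap(Q_4)_s$, using $-f$. So both opposite pairs diverge polynomially, and Theorem \ref{thm:main} applies.
\end{proof}

\begin{rem}
Cobordism invariance was not used above, but it follows easily. Move a Borel set $W\subseteq A$ from $A$ to $B$, where $W,C$ diverge polynomially. Since $[A,B,C]_P=[1,B,C]_P=[P_B,P_C]$, the bracket changes by $[P_W,P_C]$. Lemma \ref{lem:estimate}, with middle set $M$, shows that $WPC$ and $CPW$ are trace class. So the change is traceless, as in \eqref{eqn:opposite}.
\end{rem}

\subsection{Necessity of the conventions}

\begin{example}\label{ex:conventions}
Let $\mathcal{T}$ be the rooted tree in which every vertex has four children, and let $|t|$ be the depth of a vertex. Equip
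\[
M=\{(z,t)\in\ZZ^2\times\mathcal{T}\,:\,|t|\leq\|z\|_\infty\}
\]
with the metric $\max\{\|z-z'\|_\infty,d_{\mathcal{T}}(t,t')\}$ and a finite measure which is positive on points. It has bounded geometry and bounded volume, but exponentially many tiles. Let $X=\{z_1\geq0\}$ and $Y=\{z_2\geq0\}$. The distance from $(z,t)$ to the preimage of $Z\subseteq\ZZ^2$ is the $\ell^\infty$-distance from $z$ to $Z$, because $t$ can move towards the root while $z$ moves. So $X,Y$ inherit polynomial transversality from $\ZZ^2$, with $r=\mu=1$.

For each $n\geq1$ and each of the $4^n$ vertices $t$ of depth $n$, consider the span of the normalized delta functions at
\[
((n,-n),t),\qquad((n,n),t),\qquad((-n,n),t).
\]
On this block, let $P$ be the orthogonal projection onto the complement of $(\varepsilon,\sqrt{1-2\varepsilon^2},\varepsilon)$, where $\varepsilon=2^{-n}$. Let $P$ vanish at all other points. Its off-diagonal entries decay exponentially with distance, so all its seminorms are finite. But on each block, $[P_X,P_Y]$ has trace norm $2\varepsilon^2\sqrt{1-2\varepsilon^2}\geq4^{-n}$. So $[P_X,P_Y]$ is not trace class, and the first convention of Remark \ref{rem:conventions} is needed.

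For the second convention, keep $P,X,Y$, but give each fibre over $\ZZ^2$ mass one, and put distinct points at distance $2\max\{\|z-z'\|_\infty,1\}$. The fibres now form a tiling of quadratic growth, and $X,Y$ remain polynomially transverse. Sets of diameter at most one are single points, so the seminorms of $P$ computed on them are still finite. The commutator is unchanged.
\end{example}

\begin{thebibliography}{99}

\bibitem{ASS} J.~Avron, R.~Seiler, B.~Simon: The index of a pair of projections. J.\ Funct.\ Anal.\ \textbf{120} (1994), 220--237.

\bibitem{Drouot} A.~Drouot: Geometric bulk conductances in even dimensions. arXiv:2610.16208.

\bibitem{DZ} A.~Drouot, X.~Zhu: The bulk-edge correspondence for curved interfaces. arXiv:2408.07950.

\bibitem{Effros} E.~G.~Effros: Why the circle is connected: an introduction to quantized topology. Math.\ Intelligencer \textbf{11} (1989), 27--34.

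\bibitem{EF} A.~Elgart, M.~Fraas: On Kitaev's determinant formula. arXiv:2110.00599.

\bibitem{FSSWY} E.~Fonseca, J.~Shapiro, A.~Sheta, A.~Wang, K.~Yamakawa: Two-dimensional time-reversal-invariant topological insulators via Fredholm theory. arXiv:1908.00910.

\bibitem{Kalton} N.~J.~Kalton: A note on pairs of projections. Bol.\ Soc.\ Mat.\ Mexicana (3) \textbf{3} (1997), 309--311.

\bibitem{Kitaev} A.~Kitaev: Anyons in an exactly solved model and beyond. Ann.\ Physics \textbf{321} (2006), 2--111. arXiv:cond-mat/0506438.

\bibitem{LT} M.~Ludewig, G.~C.~Thiang: Quantization of conductance and the coarse cohomology of partitions. arXiv:2308.02819.

\bibitem{LT2} M.~Ludewig, G.~C.~Thiang: Large-scale quantization of trace I: Finite propagation operators. arXiv:2506.10957.

\bibitem{MS} A.~Martinian, T.~Stoiber: Kubo formulas and bulk-edge correspondence for curved boundaries. arXiv:2608.29524.

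\bibitem{Thiang} G.~C.~Thiang: Proof of Kitaev determinant trivialization conjecture. arXiv:2512.12321.

\end{thebibliography}

\end{document}
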